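\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fA}{{\mathfrak A}_{\operatorname{aff}}}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\hM}{\widehat M}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{Relations in the cohomology rings of affine Laumon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Finkelberg, Negut and Rybnikov proved that, in rank $n>2$, the affine
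Gelfand-Tsetlin algebra maps onto a localization of the complex equivariant
cohomology ring of an affine Laumon space. We determine the ring itself. We give
generators, relations and a basis over the integers, with no equivariant
parameter inverted, in every rank and for every parabolic type, including the
Gieseker space. The relations come from commuting creation operators on a
completed localization of the universal Verma module over $\hgl_n$. They say
that the product of these operators over the tautological Chern roots takes the
vacuum to a vector without poles. As consequences we describe the kernel of the
Gelfand-Tsetlin homomorphism, present the ordinary integral cohomology by a
Lagrange inversion, and find a minimal set of generators of the rational
cohomology of an affine Laumon space.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Affine Laumon spaces and their cohomology}
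The affine Laumon space $\CP_d$, $d=(d_1,\ldots,d_n)$, parametrizes framed
parabolic sheaves of rank $n$ on $\BP^1\times\BP^1$. It carries tautological
bundles $\CV_i$ of ranks $d_i$, and an action of a torus $T$ with
$$H^\bullet_T(pt,\BZ)=R:=\BZ[w_1,\ldots,w_n,\hbar,\hbar'].$$
For $n>2$, B.~Feigin, M.~Finkelberg, A.~Negut and L.~Rybnikov made the affine
Yangian act on the localized cohomology of these spaces. They proved that its
Gelfand-Tsetlin subalgebra gives a surjection
$$\psi:\ \fA\to H^\bullet_T(\CP_d,\BC)\otimes_{\BC[\hbar,\hbar']}\BC(\hbar,\hbar'),$$
and they obtained a similar surjection for the Gieseker space $\fM_{n,d}$ of
framed torsion free sheaves \cite[Theorems~4.2 and~5.4]{ffnr}. These theorems do
not describe the relations. Since $\hbar$ and $\hbar'$ are inverted, they do not
specialize to ordinary cohomology either. In this note we compute the ring
$H^\bullet_T(\CP_d,\BZ)$ for all $n\geq1$.

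\subsection{The relations}
The universal Verma module $M$ over $\hgl_n$ has a basis of ordered monomials in
root vectors $t_{ij}$, $1\leq i\leq n$, $j\leq i$, applied to the vacuum $v$.
The simple root vectors are the $t_{ii}$. Allowing negative powers of the
$t_{ii}$, and infinite sums, we get a larger module $\hM$. We construct
commuting operators $\Phi_i(z)$ on $\hM$, given by the explicit
series~\eqref{series}. If $x_{i1},\ldots,x_{id_i}$ are the Chern roots of
$\CV_i$, the coefficients of the vector
\begin{equation}
\label{F}
\prod_{i=1}^n\prod_{s=1}^{d_i}\Phi_i(x_{is})\,v
\end{equation}
are polynomials over $R$ in the Chern classes. Our main result
(Theorem~\ref{main}) reads as follows.

\medskip
{\em The ring $H^\bullet_T(\CP_d,\BZ)$ is generated over $R$ by the Chern classes
of the $\CV_i$, subject only to the condition that~\eqref{F} contain no negative
powers of the $t_{ii}$. The remaining coefficients of~\eqref{F} form a basis of
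this ring over $R$.}
\medskip

The theorem is proved for partial flags of every type, so it also covers
$\fM_{n,d}$. An explicit finite set of the relations suffices
(Corollary~\ref{finite}), though we do not determine a minimal one. The key step
is a product formula for the affine Gelfand-Tsetlin vectors
(Theorem~\ref{gt}). The proof does not use the surjectivity of $\psi$. We
recover that surjectivity with only $\hbar\hbar'(\hbar'+n\hbar)$ inverted, and
describe the kernel (Corollary~\ref{kernel}).

\subsection{Ordinary cohomology}
When the equivariant parameters vanish, and the $t_{ii}$ are set to $1$, the
operators $\Phi_i(z)$ become the power series defined by
\begin{equation}
\label{lagrange}
\phi_i(z)=1+\sum_{j<i}\frac{t_{ij}\,z^{i-j}}{\phi_j(z)\cdots\phi_{i-1}(z)},
\qquad \phi_{i+n}=\phi_i.
\end{equation}
This gives an elementary presentation of $H^\bullet(\CP_d,\BZ)$ and a basis of
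monomial symmetric functions (Corollary~\ref{ordinary}). For $n\geq2$ we deduce
that the classes $c_k(\CV_i)$ with
$$1\leq k\leq\min(d_i,\ d_{i-1},\ d_{i-2}+1,\ \ldots,\ d_{i-n+1}+n-2)$$
form a minimal set of generators over $\BQ$ (Theorem~\ref{minimal}).

\subsection{Earlier work}
The localized cohomology rings of the finite Laumon spaces were treated
in~\cite{fffr}. In the affine case the module structure is now well understood.
A.~Negut~\cite{ne} and C.~Shen~\cite{sh} identified the equivariant $K$-theory
with Verma and dual Verma modules. M.~Bershtein, E.~Mukhin, L.~Rybnikov and
A.~Trufanov~\cite{bmrt} identified the module of~\cite{ffnr} with an evaluation
module and studied its specializations. We know of no earlier presentation of
the ring $H^\bullet_T(\CP_d,\BZ)$, or of $H^\bullet(\CP_d,\BQ)$, for $n\geq2$ and
general $d$.

More is known about $\fM_{n,d}$. Its integral cohomology is generated by
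tautological classes~\cite{mn}. Its complex equivariant cohomology at
$\hbar+\hbar'=0$ is the center of a degenerate cyclotomic Hecke
algebra~\cite{svv,ks}; see~\cite{hmsw} for $K$-theory. For $n=1$ the ordinary
cohomology ring was found by M.~Lehn and C.~Sorger~\cite{ls}. In that case
\eqref{lagrange} is the Lagrange inversion familiar from
\cite[I.7, Examples 24--25]{mac} and~\cite{bn}, and the coefficients
of~\eqref{F} are the Jack characters~\cite{la}.

Our operators are built from a matrix which for $n=1$ is the Lax operator of
M.~Nazarov and E.~Sklyanin~\cite{ns}. Its eigenvectors were studied
in~\cite{mm,mi1}, and for generalizations see~\cite{kms,mi2,rm}.
Lemma~\ref{dunkl} is modelled on the Dunkl operators at infinity
of~\cite{sv,kms}. For $\mathfrak{gl}_n$, the construction of Gelfand-Tsetlin
vectors as products of quantum minors is due to Nazarov and Tarasov,
see~\cite[Chapter~5]{mo}. The idea of inverting simple root vectors goes back to
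Malikov, Feigin and Fuchs.

\section{Parabolic sheaves and fixed points}

\subsection{Quiver description}
Fix $n\geq1$ and define $w_j\in R$ for all $j\in\BZ$ by $w_{j+n}=w_j-\hbar'$. In
the notation of~\cite{ffnr}, $w_j=-x_{j\bmod n}+\lfloor-j/n\rfloor\hbar'$. Let
$T$ be the torus whose character lattice has the basis
$w_1,\ldots,w_n,\hbar,\hbar'$, and let $q,q'$ be its one-dimensional modules of
weights $\hbar,\hbar'$. By degree we mean half the cohomological degree.

A {\em type} is a nonempty set $I\subset\BZ$ with $I+n=I$. Put
$I_0=I\cap[1,n]$. For an integer $i$, let $i^-<i<i^+$ be the nearest elements of
$I$ on either side. For $i\in I$ let $W_i$ be the $T$-module with weights $w_a$,
$i^-<a\leq i$. Fix vector spaces $V_i=V_{i+n}$ of dimensions $d_i$, $i\in I$, and
consider $n$-periodic collections of maps
$$X_i:V_i\to V_i,\quad Y_i:V_{i^-}\to V_i,\quad A_i:W_i\to V_i,\quad
B_i:V_{i^-}\to W_i$$
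such that $X_iY_i-Y_iX_{i^-}+A_iB_i=0$, and such that the images of the $A_i$
generate all the $V_i$ under $X$ and $Y$. The quotient by
$\prod_{i\in I_0}GL(V_i)$ is the chainsaw variety $\CP^I_d$. We have
$\CP_d^\BZ=\CP_d$ by~\cite{fr} (see also~\cite[Section~3]{ne}), and
$\CP_d^{n\BZ}=\fM_{n,d}$.

The action of $T$ is normalized so that the tautological bundles satisfy
$\CV_{i-n}=q'\CV_i$, and the maps $X_i:q\CV_i\to\CV_i$,
$Y_i:\CV_{i^-}\to\CV_i$, $A_i:W_i\to\CV_i$, $B_i:q\CV_{i^-}\to W_i$ are
equivariant.

\subsection{Fixed points}
\label{fixed}
The variety $\CP_d^I$ is open and closed in the fixed locus of a finite cyclic
group on a Gieseker space. The following facts are therefore inherited from the
latter, see~\cite[Section~2]{ny} and~\cite[Section~3]{ne}. The variety is smooth,
and its tangent bundle has the class
\begin{equation}
\label{tangent}
\sum_{i\in I_0}\Big((1-q^{-1})(\CV_{i^-}^*-\CV_i^*)\CV_i+W_i^*\CV_i
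+q^{-1}\CV_{i^-}^*W_i\Big).
\end{equation}
Its $T$-fixed points are the {\em patterns} $\lambda=(d_{ij})$, $i\in I$,
$j\leq i$, of nonnegative integers with
$$d_{ij}\geq d_{i^+j},\qquad d_{i+n,j+n}=d_{ij},\qquad \sum_{j\leq i}d_{ij}=d_i.$$
The weights of $\CV_i$ at $\lambda$ are $w_j+s\hbar$, where $j\leq i$ and
$0\leq s<d_{ij}$.

Let $\mu=(\mu^i)_{i\in I_0}$ be a collection of partitions, of total size
$|\mu|$. For $j<i$ let $\mu_{ij}$ be the number of parts of $\mu^i$ equal to
$i-j$. Put
$$\beta_l(\mu)=\sum_{i\in I_0}\sum_{j<i}\mu_{ij}\cdot\#\big([j,i]\cap(l+n\BZ)\big).$$
We call $\mu$ {\em admissible} if $\beta_l(\mu)\leq d_l$ for all $l\in I$. To a
pattern $\lambda$ we attach $\mu=\mu(\lambda)$ by $\mu_{ij}=d_{ij}-d_{i^+j}$.
Then $d_l-\beta_l(\mu)=d_{ll}-d_{l^+l}$, so $\lambda\mapsto\mu(\lambda)$ is a
bijection from the fixed points onto the admissible collections.

\begin{lem}
\label{cells}
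The variety $\CP^I_d$ is paved by $T$-stable affine cells
$\Omega_\lambda\ni\lambda$, and the classes of their closures form an $R$-basis
of $H_T^\bullet(\CP^I_d,\BZ)$. The matrix of their restrictions to the fixed
points is triangular, with diagonal entries
$$e_\lambda\equiv\prod_{i\in I_0}\prod_{j<i}
\Big(\prod_{a=j+1}^i(w_j-w_a)\Big)^{\mu(\lambda)_{ij}}\pmod\hbar.$$
In particular, restriction to the fixed points is injective.
\end{lem}

\proof
Take the cocharacter $\chi$ on which $\hbar,\hbar',w_j$ have the values
$1,Nn,-Nj$, with $N\gg0$. Call a weight positive or negative according to its
value on $\chi$. By~\eqref{tangent}, every tangent weight at a fixed point is a
nonzero weight of the form $w_j-w_a+s\hbar$. Its sign is that of $a-j$ if
$a\ne j$, and that of $s$ otherwise.

The variety $\CP^I_d$ is projective over the affine quotient. By~\cite{lp}, this
quotient is embedded in a $T$-module by the traces of closed paths and the matrix
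entries of paths $B\cdots A$. The weights of this module are $-s\hbar-s'\hbar'$
with $s,s'\geq0$ not both zero, and $w_a-w_j-s\hbar$ with $a>j$, $s>0$. All are
negative. Hence every $\chi$-orbit has a limit at infinity, and the components
of the $\chi$-fixed locus are projective. Each of them contains a $T$-fixed
point, and so is a point. The Bia\l ynicki-Birula decomposition~\cite{bb} now
gives the paving, the basis and the triangularity, with $e_\lambda$ the product
of the positive tangent weights.

Let $T'\subset T$ be the kernel of $\hbar$. The $T'$-weights of the $\CV_i$
determine $\lambda$, so the component of the $T'$-fixed locus through $\lambda$
contains no other $T$-fixed point. It therefore lies in $\Omega_\lambda$. Thus
the tangent weights in $\BZ\hbar$ are negative, and we can find $e_\lambda$
modulo $\hbar$ by putting $q=1$ in~\eqref{tangent}. The weights of
$\CV_{i^-}^*W_i$ are negative. The positive weights of $W_i^*\CV_i$ are the
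$w_j-w_a$ with $i^-<a\leq i$ and $j<a$, each with multiplicity $d_{ij}$. It
remains to write $d_{ij}=\sum_{l\in I,\,l\geq i}(d_{lj}-d_{l^+j})$ and use
periodicity. \qed

\section{Creation operators in the universal Verma module}

This section is purely algebraic. Patterns are of type $I=\BZ$, and $\equiv$
between integers means congruence modulo $n$.

\subsection{Universal Verma module}
Put $\theta=\hbar'+n\hbar$. Let $U$ be the $R$-algebra generated by $E_{ab}$,
$a,b\in\BZ$, with the relations $E_{a+n,b+n}=E_{ab}-\theta\delta_{ab}$ and
\begin{equation}
\label{bracket}
[E_{ab},E_{ce}]=\hbar\,\delta_{a\equiv e}E_{c+a-e,b}-\hbar\,\delta_{b\equiv c}E_{a,e+b-c}
+\hbar^2\,\frac{b-a}n\,\delta_{a\equiv b}\,\delta_{a+c,b+e}.
\end{equation}
If we write $E_{a,b+mn}=e_{ab}s^m$ for $1\leq a,b\leq n$, this becomes
$$[Xs^m,Ys^{m'}]=-\hbar[X,Y]s^{m+m'}
+m\,\delta_{m+m',0}\,(\hbar^2\tr X\tr Y-\hbar\theta\tr XY).$$
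So $U$ is a form of the enveloping algebra of $\hgl_n$, and the PBW theorem holds
for it. The module $M$ is generated by $v$ with the relations
$$E_{ab}v=0\quad(a<b),\qquad E_{aa}v=(w_a-a\hbar)v.$$
Put $t_{ij}=E_{i+1,j}$ for $j\leq i$, so that $t_{i+n,j+n}=t_{ij}$. Fix a total
order on the $t_{ij}$ with $1\leq i\leq n$. The ordered monomials applied to $v$
form an $R$-basis of $M$.

Let $\alpha_i$, $i\in\BZ/n\BZ$, be the standard basis of $\BZ^n$. Define
$\varepsilon_a$ by $\varepsilon_0=0$ and
$\varepsilon_{a+1}=\varepsilon_a+\alpha_a$. Giving $E_{ab}$ the {\em weight}
$\varepsilon_a-\varepsilon_b$, we get $M=\bigoplus_\gamma M_\gamma$. The
{\em height} $|\gamma|$ is the sum of the coordinates of $\gamma$. Thus $t_{ij}$
has weight $\alpha_j+\ldots+\alpha_i$ and height $i-j+1$.

\subsection{Completion}
\label{completion}
We refer to the PBW filtration as the filtration by {\em order}. The derivations
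$\operatorname{ad}t_{ii}$ are locally nilpotent. Hence the $t_{ii}$ generate an
Ore set $\Sigma$, both in $U$ and in the subalgebra generated by the $t_{ij}$.
The filtration extends to $\Sigma^{-1}U$ and $\Sigma^{-1}M$, and
$$\operatorname{gr}\Sigma^{-1}U=(\operatorname{gr}U)[t_{11}^{-1},\ldots,t_{nn}^{-1}],
\qquad \operatorname{gr}\Sigma^{-1}M=R[t_{ij}][t_{11}^{-1},\ldots,t_{nn}^{-1}].$$
The first ring is commutative, and the second is generated over it by $v$.
Therefore $E_{ab}$ raises the order in $\Sigma^{-1}M$ by at most one, and does
not raise it if $a\leq b$.

Let $\hM_\gamma$ be the completion of $(\Sigma^{-1}M)_\gamma$, and
$\hM=\bigoplus_\gamma\hM_\gamma$. An element of $\hM_\gamma$ is an infinite
linear combination of ordered monomials of weight $\gamma$, in which the
exponents of the $t_{ii}$ may be negative. The monomial
$\prod t_{ij}^{k_{ij}}v$ has order $|\gamma|-\sum(i-j)k_{ij}$. So the order is at
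most $|\gamma|$, and there are finitely many monomials of each order. The algebra
$U$ acts on $\hM$. We freely allow the coefficients to lie in a commutative
$R$-algebra, such as $R[u,z]$ or $\Frac R$.

\subsection{Lax matrices}
A {\em column} of weight $\gamma$ is a sequence $y=(y_a)_{a\in\BZ}$ with
$y_a\in\hM_{\gamma+\varepsilon_a}$. Let $C[b]$ be the space of columns vanishing
for $a>b$, summed over all $\gamma$. Let $\pi:C[b]\to\hM$ take the entry $y_b$,
and let $\iota:\hM\to C[b]$ give the column whose only entry is in position $b$.
For $b'\in\{b,b+1\}$ define
$$K^{b',b}(u):C[b]\to C[b'],\qquad
(K^{b',b}(u)y)_a=\sum_{c\leq b}E_{ac}y_c-uy_a\quad(a\leq b').$$
The sum converges because $y_c$ has order at most $|\gamma|+c$. The operator
$K^{b,b}(u)$ is invertible as a Laurent series in $u^{-1}$. Whenever
$K^{b',b}(u)$ is invertible, we put
$$g^{b',b}(u)=\pi\,K^{b',b}(u)^{-1}\iota.$$

\begin{lem}
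\label{invert}
For every scalar $z$, the operators $K^{i+1,i}(z)$ and $g^{i+1,i}(z)$ are
bijective.
\end{lem}

\proof
Filter columns by the maximal order of their entries. Then $K^{i+1,i}(z)$ raises
the order by at most one, and acts on the associated graded space by
$y\mapsto(\sum_{b<a}t_{a-1,b}\,y_b)_{a\leq i+1}$. In a given weight and order
only finitely many entries can be nonzero. So this is a finite triangular matrix
with invertible diagonal entries $t_{bb}$, and $K^{i+1,i}(z)$ is bijective by
completeness. It also follows that $g^{i+1,i}(z)$ lowers the order by one and
induces $t_{ii}^{-1}$ on the associated graded space. Hence it is bijective too.
\qed

\subsection{The creation operators}
Let $L_i=(E_{ab}+i\hbar\,\delta_{ab})_{a,b\leq i}$, acting on $C[i]$. We define
$$G_i(u)=\pi(u-L_i)^{-1}\iota=-g^{i,i}(u-i\hbar),\qquad
\Phi_i(z)=g^{i+1,i}(z-i\hbar)^{-1}.$$
By Lemma~\ref{invert}, for every $\xi\in\hM$ there is a unique $y\in C[i]$ with
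$L_iy=zy$ and $y_i=\xi$, and then
\begin{equation}
\label{row}
\Phi_i(z)\xi=\sum_{j\leq i}t_{ij}\,y_j.
\end{equation}
The operator $\Phi_i(z)$ maps $\hM_\gamma$ to $\hM_{\gamma+\alpha_i}$, and its
matrix entries lie in $R[z]$. It is homogeneous of degree one if $E_{ab}$, $z$
and the generators of $R$ are given degree one. Moreover,
$G_{i+n}(u)=G_i(u+\hbar')$ and $\Phi_{i+n}(z)=\Phi_i(z+\hbar')$.

Solving the equation in row $b+1$ for $y_b$ and iterating, we obtain
\begin{equation}
\label{series}
\Phi_i(z)=\sum_{k\geq0}(-1)^k\sum_{\substack{b_1,\ldots,b_k<i\\ b_s\ne b_{s+1}}}
K_{i+1,b_1}\,t_{b_1b_1}^{-1}\,K_{b_1+1,b_2}\cdots t_{b_kb_k}^{-1}\,K_{b_k+1,i},
\end{equation}
where $K_{ab}=E_{ab}+(i\hbar-z)\delta_{ab}$, and the term $k=0$ is $t_{ii}$. The
series converges: each step with $b_s<b_{s+1}$ loses a unit of order, and a term
containing the index $b$ loses at least $i-b$ from the maximal order in its
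weight.

\subsection{Two commuting operators}
Consider {\em arrays} $\Psi=(\Psi_{ac})$ with
$\Psi_{ac}\in\hM_{\gamma+\varepsilon_a+\varepsilon_c}$. Let $C[b_1,b_2]$ consist
of those which vanish unless $a\leq b_1$ and $c\leq b_2$. Put
\begin{gather*}
(E_1\Psi)_{ac}=\sum_bE_{ab}\Psi_{bc},\qquad (E_2\Psi)_{ac}=\sum_eE_{ce}\Psi_{ae},
\qquad (P_m\Psi)_{ac}=\Psi_{c+mn,a-mn},\\
D_1=E_1-u+\hbar\sum_{m>0}P_m,\qquad D_2=E_2-z+\hbar\sum_{m\leq0}P_m.
\end{gather*}
We regard $D_1$ as a map $C[b_1,*]\to C[b_1',*]$, and $D_2$ as a map
$C[*,b_2]\to C[*,b_2']$, by discarding the entries outside the target.

\begin{lem}
\label{dunkl}
If $b_2\leq b_1\leq b_2+n$ and $b_2'\leq b_1'\leq b_2'+n$, then $D_1D_2=D_2D_1$
as maps $C[b_1,b_2]\to C[b'_1,b'_2]$. Both products can be computed without
discarding entries at the intermediate step.
\end{lem}

\proof
Let $\Psi\in C[b_1,b_2]$. Since $b_2\leq b_1$, the entries of $D_2\Psi$ with first
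index $>b_1$ vanish. Since $b_1'\leq b_2'+n$, the entries of $D_1\Theta$ in the
final range involve only entries of $\Theta$ with second index $\leq b_2'$. This
proves the last assertion for $D_1D_2$. The other two inequalities prove it for
$D_2D_1$.

We may thus compute with the untruncated operators. All sums converge, because
$\Psi_{ac}$ has order at most $|\gamma|+a+c$. Put
$(Z_m\Psi)_{ac}=\Psi_{a+mn,c-mn}$. The three terms of~\eqref{bracket} give
$$[E_1,E_2]=\hbar\sum_{m\in\BZ}P_mE_1-\hbar\sum_{m\in\BZ}E_1P_m
+\hbar^2\sum_{m\in\BZ}mZ_m.$$
Periodicity gives $P_mE_1=(E_2-m\theta)P_m$. As $P_m^2=1$, it follows that
$[P_m,E_2]=[E_1,P_m]$. Finally $P_kP_m=Z_{m-k}$, so that
$$\sum_{k>0\geq m}[P_k,P_m]=\sum_{l>0}l\,(Z_{-l}-Z_l)=-\sum_{l\in\BZ}lZ_l.$$
Therefore
$$[D_1,D_2]=[E_1,E_2]+\hbar\sum_{m\in\BZ}[E_1,P_m]-\hbar^2\sum_{l\in\BZ}lZ_l=0.$$
\qed

\begin{prop}
\label{exchange}
a) $\Phi_i(z)\Phi_j(u)=\Phi_j(u)\Phi_i(z)$ for all $i,j$.

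b) For $i<j\leq i+n$ we have, as series in $u^{-1}$,
$$\Phi_i(z)G_j(u)=\Big(\frac{u-z}{u-z-\hbar}\Big)^{\delta_{j,i+1}}
\Big(\frac{u-z+\hbar'-\hbar}{u-z+\hbar'}\Big)^{\delta_{j,i+n}}G_j(u)\Phi_i(z).$$
\end{prop}

\proof
We use Lemma~\ref{dunkl} with $(b_2',b_2)=(i+1,i)$ and $(b_1',b_1)=(j',j)$, where
$j'\in\{j,j+1\}$. Write
$$K_1=K^{j',j}(u),\quad g=g^{j',j}(u),\quad K_2=K^{i+1,i}(z),\quad
\Phi=g^{i+1,i}(z)^{-1}.$$
The $P_m$ do not raise the order, so $D_1$ is invertible for the same reason as
$K_1$. For an array $\Psi$ put $\pi_1\Psi=(\Psi_{jc})_c$ and
$\pi_2\Psi=(\Psi_{ai})_a$. For a column $y$ put
$(\iota_1y)_{ac}=\delta_{aj'}y_c$, $(\iota_2y)_{ac}=\delta_{c,i+1}y_a$, and
$(\sigma y)_a=y_{a-n}$.

Suppose first that $i<j\leq j'\leq i+n$. Then
\begin{align*}
\pi_1D_2&=K_2\pi_1&&\text{on }C[j,i],\\
\pi_2D_1&=K_1\pi_2+\hbar\,\delta_{j,i+n}\,\sigma\pi_1&&\text{on }C[j,i],\\
D_2\iota_1&=\iota_1K_2+\hbar\,\delta_{j',i+1}\,\iota_2&&\text{on }C[i],\\
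D_1\iota_2&=\iota_2K_1&&\text{on }C[j].
\end{align*}
Indeed, the bounds on the indices kill all the $P_m$, except for $P_1$ in the
second line and $P_0$ in the third.

Given $\xi\in\hM$, let $\eta=\Phi\xi$ and $y=K_2^{-1}\iota\eta$, so that
$y_i=\xi$. Put $\Psi=D_1^{-1}\iota_1y\in C[j,i]$, $y'=\pi_1\Psi$ and
$\xi'=\Psi_{ji}$. By Lemma~\ref{dunkl} and the third line,
$$D_1D_2\Psi=D_2\iota_1y=\iota_2(\iota\eta+\hbar\,\delta_{j',i+1}\,y).$$
The fourth and first lines now give
\begin{equation}
\label{yprime}
K_2y'=\iota\big(g\eta+\hbar\,\delta_{j',i+1}\,\pi K_1^{-1}y\big).
\end{equation}
If $j'=i+1$, then $j=i+1$, $K_1y=\iota\eta+(z-u)y$ and $y_j=0$. Hence
$\pi K_1^{-1}y=g\eta/(u-z)$. Since $y'_i=\xi'$, we obtain
$$\Phi\xi'=\Big(1+\frac{\hbar\,\delta_{j',i+1}}{u-z}\Big)g\Phi\xi.$$
The second line gives $\iota\xi=K_1\pi_2\Psi+\hbar\,\delta_{j,i+n}\,\sigma y'$. If
$j=i+n$, then $j'=j$, and~\eqref{yprime} implies
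$K_1\sigma y'=(z-\theta-u)\sigma y'$. Applying $\pi K_1^{-1}$, we obtain
$$g\xi=\Big(1-\frac{\hbar\,\delta_{j,i+n}}{u-z+\theta}\Big)\xi'.$$
For $j'=j$ these two formulas prove b), after replacing $u,z$ by
$u-j\hbar,\ z-i\hbar$. For $j'=j+1$ both Kronecker symbols vanish, and by
periodicity we get a) for $j\not\equiv i$.

It remains to prove a) for $j=i$. Take $(j',j)=(i+1,i)$. Put $P=P_0$,
$D=E_1+\hbar\sum_{m>0}P_m$ and $D'=PDP$. Then $D_1=D-u$ and $D_2=D'+\hbar P-z$,
so Lemma~\ref{dunkl} says that $[D,D']=\hbar P(D-D')$. Consider
$$\Pi(u,z)=(D-u)(D'-z):\ C[i,i]\to C[i,i+1]\to C[i+1,i+1].$$
It is bijective, and the intermediate truncation can again be omitted. We have
$$\Pi(u,z)-P\,\Pi(z,u)P=[D,D'],\qquad \Pi(u,z)-\Pi(z,u)=(u-z)(D-D').$$
So $\check R=(u-z)P-\hbar$ satisfies $\check R\,\Pi(u,z)=\Pi(z,u)\check R$, that
is,
\begin{equation}
\label{rtt}
\Pi(z,u)^{-1}\check R=\check R\,\Pi(u,z)^{-1}.
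\end{equation}
The bounds on the indices give $(D-u)\iota_2=\iota_2K_1$ and
$\pi_1(D'-z)=K_2\pi_1$. Hence the matrix entry of $\Pi(u,z)^{-1}$ from position
$(i+1,i+1)$ to position $(i,i)$ is $g^{i+1,i}(z)g^{i+1,i}(u)$. On both positions
$\check R$ acts by $u-z-\hbar$, which is not a zero divisor in $R[u,z]$.
So~\eqref{rtt} shows that $g^{i+1,i}(z)$ and $g^{i+1,i}(u)$ commute. \qed

\subsection{Affine Gelfand-Tsetlin vectors}
For a pattern $\lambda=(d_{ij})$ put $p_{ij}=w_j+d_{ij}\hbar$ and
$$\xi_\lambda=\prod_{i=1}^n\ \prod_{j\leq i}\ \prod_{0\leq s<d_{ij}}
\Phi_i(w_j+s\hbar)\,v\in\hM,\qquad
\CY_i^\lambda(u)=(u-p_{ii})\prod_{j<i}\frac{u-p_{ij}}{u-p_{i-1,j}}.$$
Almost all factors of the last product equal $1$.

\begin{thm}
\label{gt}
The vector $\xi_\lambda$ lies in $M$, and
$G_i(u)\xi_\lambda=\CY_i^\lambda(u)^{-1}\xi_\lambda$ for all $i$.
\end{thm}

\proof
For the zero pattern this holds because $L_i\iota v=w_i\iota v$. Any other
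pattern $\lambda'$ is obtained from a pattern $\lambda$ by adding $1$ to some
$d_{ij}$ and its translates, where either $j=i$ or $d_{i-1,j}>d_{ij}$. Assume the
theorem for $\lambda$, and put $z=p_{ij}$. Then
$\xi_{\lambda'}=\Phi_i(z)\xi_\lambda$. For $i<l\leq i+n$, the ratio
$\CY^{\lambda'}_l/\CY^\lambda_l$ is the scalar factor in
Proposition~\ref{exchange}~b) for $G_l$. This gives the eigenvalues on
$\xi_{\lambda'}$.

The columns in $C[i]$ of a given weight with entries in $M\otimes\Frac R$ form a
finite-dimensional $L_i$-stable space. So $(u-L_i)^{-1}\iota\xi_\lambda$ is a
rational function of $u$ with values in this space, and its $i$-th entry is
$\CY^\lambda_i(u)^{-1}\xi_\lambda$. The $w_a$ are distinct modulo $\hbar$, so the
condition on $d_{ij}$ gives $\CY_i^\lambda(z)=0$. Thus our function has a pole
at $z$. Its leading Laurent coefficient $y\ne0$ satisfies $L_iy=zy$ and
$y_i=c\,\xi_\lambda$ for some $c\in\Frac R$. An eigenvector is determined by its
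$i$-th entry, so $c\ne0$. By~\eqref{row},
$$\xi_{\lambda'}=c^{-1}\sum_{b\leq i}t_{ib}\,y_b\in M\otimes\Frac R.$$
On the other hand, the coefficients of $\xi_{\lambda'}$ lie in $R$ by its
definition. Hence $\xi_{\lambda'}\in M$. \qed

\begin{rem}
{\em The same argument shows that the eigenvector $c^{-1}y$ has entries in $M$.
For $n=1$ the $\xi_\lambda$ are the Jack polynomials~\cite{ns}, and this is the
integrality conjectured in~\cite[Section~4.3]{mm}.}
\end{rem}

\section{Cohomology rings of affine Laumon spaces}

\subsection{The polynomials $S_\mu$}
Fix a type $I$ and dimensions $d$. Let $\Lambda$ be the ring of symmetric
functions over $R$ in the alphabets $(x_{i1},x_{i2},\ldots)$, $i\in I_0$. It is
the polynomial ring in the elementary symmetric functions $c_{ik}$, $k\geq1$.
Define
$$\varkappa:\ \Lambda\to H_T^\bullet(\CP^I_d,\BZ),\qquad c_{ik}\mapsto c_k(\CV_i).$$
Let $m_\mu\in\Lambda$ be the product of the monomial symmetric functions
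$m_{\mu^i}$ of the respective alphabets.

Write $\Phi_i(z)=\Phi_i(0)(1+\sum_{k\geq1}\tau_{ik}z^k)$. The operators
$\Phi_i(0)$ and $\tau_{ik}$ all commute by Proposition~\ref{exchange}. By
homogeneity, $\tau_{ik}$ lowers the order by at least $k$. Let $\tau_\mu$ be the
product of the $\tau_{ik}$ over all $i\in I_0$ and all parts $k$ of $\mu^i$. Then
$$F=\sum_\mu m_\mu\,\tau_\mu\prod_{i\in I_0}\Phi_i(0)^{d_i}\,v$$
is an element of $\hM$ with coefficients in $\Lambda$. If we set $x_{is}=0$ for
$s>d_i$, it becomes $\prod_{i\in I_0}\prod_{s\leq d_i}\Phi_i(x_{is})v$.

Order the $t_{ij}$ so that those with $i\notin I$ stand on the left. Let $\rho$
be the linear map on $\hM$ which reads each ordered monomial as a commutative
monomial, and then substitutes
\begin{equation}
\label{subst}
t_{ii}=1\ \text{ for all }i,\qquad t_{ij}=0\ \text{ for }i\notin I,\ j<i.
\end{equation}
Its values are formal series in the monomials
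$t^\mu=\prod_{i\in I_0,\,j<i}t_{ij}^{\mu_{ij}}$. We define $S_\mu\in\Lambda$ by
$$\rho(F)=\sum_\mu S_\mu\,t^\mu.$$
The polynomial $S_\mu$ is homogeneous of degree $|\mu|$. In each weight $\gamma$,
exactly one ordered monomial maps to $t^\mu$, and its exponent of $t_{ll}$ is
$\gamma_l-\beta_l(\mu)$. So for $I=\BZ$ the $S_\mu$ are all the coefficients of
$F$, and the admissible $\mu$ correspond to the monomials without negative
exponents.

\begin{thm}
\label{main}
Let $n\geq1$, and let $I$ and $d$ be arbitrary.

a) The $S_\mu$ form an $R$-basis of $\Lambda$.

b) If $\mu$ is not admissible, then $\varkappa(S_\mu)=0$.

c) The $\varkappa(S_\mu)$ with $\mu$ admissible form an $R$-basis of
$H_T^\bullet(\CP^I_d,\BZ)$.

Thus the $S_\mu$ with $\mu$ not admissible form an $R$-basis of an ideal, and
$\varkappa$ induces an isomorphism
$$\Lambda\big/\big(S_\mu:\ \mu\text{ not admissible}\big)\ \cong\
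H_T^\bullet(\CP^I_d,\BZ).$$
\end{thm}

We prove b), a) and c) in turn in the next three subsections.

\subsection{The relations hold}
We claim that for $i\notin I$ and $\xi\in\hM$,
\begin{equation}
\label{forget}
\rho(t_{ij}\xi)=\delta_{ij}\,\rho(\xi),\qquad \rho(\Phi_i(z)\xi)=\rho(\xi).
\end{equation}
By~\eqref{bracket}, the generators $t_{ij}$ with $i\notin I$ span a Lie
subalgebra, and the construction of~\ref{completion} applies to its enveloping
algebra. Write an ordered monomial as $t't''v$, where $t'$ collects these
generators. Then $t_{ij}t'$ is a series of ordered monomials in the same
generators. Among them, only the monomial in the $t_{ll}$ alone
survives~\eqref{subst}. This monomial is the only one whose order equals its
height. Hence its coefficient is $1$ if $j=i$ and $t'$ involves only the
$t_{ll}$, and $0$ otherwise. This proves the first formula, and the second
follows from~\eqref{row}.

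Let $\lambda$ be a fixed point of $\CP^I_d$, and let $S_\mu(\lambda)\in R$ be the
restriction of $\varkappa(S_\mu)$ to it. Extend $\lambda$ to a pattern
$\tilde\lambda$ of type $\BZ$ by putting $d_{ij}=d_{i^+j}$ for $i\notin I$. In
the product defining $\xi_{\tilde\lambda}$, move the factors with $i\notin I$ to
the left. Then~\eqref{forget} gives
$$\rho(\xi_{\tilde\lambda})=\sum_\mu S_\mu(\lambda)\,t^\mu.$$
By Theorem~\ref{gt}, $\xi_{\tilde\lambda}$ lies in $M_\gamma$, where
$\gamma_l=d_l$ for $l\in I$. It contains no negative exponents, so only
admissible $\mu$ occur on the right. Part b) now follows from
Lemma~\ref{cells}.

\subsection{Reduction modulo $\hbar$}
\label{modh}
From now on the $t_{ij}$ are commuting periodic variables subject
to~\eqref{subst}. Define formal series $\phi_i(z)$ in the $t_{ij}$, with
coefficients in $R[z]$, by the recursion
\begin{equation}
\label{riccati}
\phi_i(z)=1+\sum_{j<i}t_{ij}\prod_{a=j+1}^i\frac{z-w_a}{\phi_{a-1}(z)}.
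\end{equation}
Thus $\phi_{i+n}(z)=\phi_i(z+\hbar')$, and $\phi_i=1$ for $i\notin I$.

Modulo $\hbar$ the algebra $\Sigma^{-1}U$ is commutative. So $\rho$ turns $E_{ab}$
into multiplication by $0$, $w_a$ or $t_{a-1,b}$, according as $a<b$, $a=b$ or
$a>b$. The equation $L_iy=zy$ becomes
$$\rho(y_{a-1})=(z-w_a)\rho(y_a)-\sum_{b<a-1}t_{a-1,b}\,\rho(y_b),\qquad a\leq i.$$
This determines all the $\rho(y_b)$ from $\rho(y_i)$, by induction on the degree
in $t$. By~\eqref{riccati}, the solution is
$\rho(y_b)=\rho(y_i)\prod_{a=b+1}^i(z-w_a)/\phi_{a-1}(z)$. Then~\eqref{row} gives
$\rho(\Phi_i(z)\xi)\equiv\phi_i(z)\rho(\xi)$, and hence
\begin{equation}
\label{classical}
\sum_\mu S_\mu\,t^\mu\equiv\prod_{i\in I_0}\prod_{s\geq1}\phi_i(x_{is})/\phi_i(0)
\cdot\prod_{i\in I_0}\phi_i(0)^{d_i}\pmod\hbar.
\end{equation}

Now set all the generators of $R$ to zero, and let $s_\mu$ be the image of
$S_\mu$. Then~\eqref{riccati} becomes~\eqref{lagrange}, and
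\begin{equation}
\label{smu}
\sum_\mu s_\mu\,t^\mu=\prod_{i\in I_0}\prod_{s\geq1}\phi_i(x_{is}).
\end{equation}
The coefficient of $z^k$ in $\phi_i(z)$ is $t_{i,i-k}$ plus products of at least
two variables. Therefore
\begin{equation}
\label{triangular}
s_\mu\in m_\mu+\sum_\nu\BZ\,m_\nu,\qquad
|\nu|=|\mu|,\quad\nu\text{ has fewer parts than }\mu.
\end{equation}
So the $s_\mu$ form a $\BZ$-basis of $\Lambda\otimes_R\BZ$. As the $S_\mu$ are
homogeneous, this proves a).

\subsection{Comparison with the cell basis}
Put $\Delta_{ij}=\phi_j(w_j)\cdots\phi_i(w_j)$, with the series~\eqref{riccati},
and $\Delta_{j-1,j}=1$. At $z=w_j$, the terms of~\eqref{riccati} containing
$t_{ib}$ with $b<j$ vanish. Hence $\Delta_{jj}=1$ and
$$\Delta_{ij}=\Delta_{i-1,j}+\sum_{j\leq b<i}t_{ib}\,\Delta_{b-1,j}
\prod_{a=b+1}^i(w_j-w_a).$$
By induction, $\Delta_{ij}$ is $t_{ij}\prod_{a=j+1}^i(w_j-w_a)$ plus a
combination of monomials $t^\mu$ with $|\mu|<i-j$.

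Restricting~\eqref{classical} to a fixed point and using periodicity, we get
$$\sum_\mu S_\mu(\lambda)\,t^\mu\equiv\prod_{i\in I_0}\prod_{j\leq i}\phi_i(w_j)^{d_{ij}}
=\prod_{i\in I_0}\prod_{j<i}\Delta_{ij}^{\mu(\lambda)_{ij}}\pmod\hbar.$$
By Lemma~\ref{cells}, the right-hand side is congruent to
$e_\lambda t^{\mu(\lambda)}$ plus terms with $|\mu|<|\mu(\lambda)|$. Identify the
admissible collections with the fixed points as in~\ref{fixed}. Then the square
matrix $(S_\mu(\lambda))$ has determinant congruent to
$\prod_\lambda e_\lambda$ modulo $\hbar$.

Let $\Gamma$ be the matrix over $R$ expressing the admissible $\varkappa(S_\mu)$
in the cell basis. By Lemma~\ref{cells},
$\det(S_\mu(\lambda))=\det\Gamma\cdot\prod_\lambda e_\lambda$. The $e_\lambda$ are
nonzero in the domain $R/(\hbar)$, so $\det\Gamma\equiv1\pmod\hbar$. Both
families of classes are homogeneous, so $\det\Gamma$ is homogeneous. Hence
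$\det\Gamma=1$. This proves c), and Theorem~\ref{main}. \qed

\begin{cor}
\label{finite}
Let $N$ be the largest size of an admissible collection. Then
$H_T^\bullet(\CP^I_d,\BZ)$ is the quotient of $R[c_{ik}:\ i\in I_0,\ k\leq d_i]$
by the images of the non-admissible $S_\mu$ with $|\mu|\leq N+\max_id_i$.
\end{cor}

\proof
Call this quotient $H$. By Theorem~\ref{main}~a), $H\otimes_R\BZ$ vanishes in the
degrees $N+1,\ldots,N+\max_i d_i$. It is generated in degrees at most
$\max_i d_i$, so it vanishes in all degrees above $N$. Thus the admissible
$S_\mu$ span $H\otimes_R\BZ$, and by homogeneity they span $H$ over $R$. Now
apply b) and c). \qed

\subsection{Examples}
For $n=1$ and $w_1=0$ one finds $S_{(1)}=c_1$ and
$$S_{(2)}=c_1^2-2c_2-(\hbar+\hbar')c_1+\tbinom d2\hbar\hbar',\qquad
S_{(1,1)}=c_2-S_{(2)}.$$
So the first relation on the Hilbert scheme of three points is
$3c_2=c_1^2-(\hbar+\hbar')c_1+3\hbar\hbar'$.

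For $n=2$, $I=\BZ$ and $d=(1,1)$, put $x_i=c_1(\CV_i)$. The quadratic
coefficients of $\Phi_1(x_1)\Phi_2(x_2)v$ give the defining relations
$$(x_1-w_1)(x_1-w_0)=(x_2-w_2)(x_2-w_1)=(x_1-w_1)(x_2-w_2)=0.$$

\section{Ordinary cohomology and the Gelfand-Tsetlin algebra}

\subsection{Ordinary cohomology}
By Lemma~\ref{cells},
$H^\bullet(\CP^I_d,\BZ)=H_T^\bullet(\CP^I_d,\BZ)\otimes_R\BZ$. Note that the
symmetric functions $s_\mu$, defined by~\eqref{lagrange}, \eqref{subst}
and~\eqref{smu}, do not depend on $d$.

\begin{cor}
\label{ordinary}
a) $H^\bullet(\CP^I_d,\BZ)$ is the quotient of $\BZ[c_{ik}:\ i\in I_0,\ k\geq1]$
by the span of the non-admissible $s_\mu$.

b) The classes $\varkappa(m_\mu)$ with $\mu$ admissible form a $\BZ$-basis of it.
In particular, $H^\bullet(\fM_{n,d},\BZ)$ has a basis of the monomial symmetric
functions $m_\mu$ of the tautological Chern roots, over the partitions $\mu$ with
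$\sum_s(1+\lfloor\mu_s/n\rfloor)\leq d$, the sum being taken over the nonzero
parts.
\end{cor}

\proof
Part a) is Theorem~\ref{main}. By~\eqref{triangular}, a non-admissible $m_\mu$
equals in cohomology a combination of $m_\nu$ with fewer parts. So the admissible
ones span, and their number is the rank. \qed

\begin{thm}
\label{minimal}
Let $n\geq2$, and let $N_i$ be the minimum of $d_i$ and of the numbers
$d_a+i-a-1$, $i-n<a<i$. The classes $c_k(\CV_i)$, $1\leq i\leq n$,
$1\leq k\leq N_i$, form a minimal set of generators of $H^\bullet(\CP_d,\BQ)$,
and hence of the $R\otimes\BQ$-algebra $H^\bullet_T(\CP_d,\BQ)$.
\end{thm}

\proof
Let $\mathsf p_{ik}=\sum_sx_{is}^k$. Modulo decomposable elements,
$\mathsf p_{ik}$ is a nonzero multiple of $c_{ik}$. By~\eqref{smu}, for
$|\mu|=k>0$ we have, modulo decomposable elements,
$$s_\mu=\sum_{i=1}^n\mathsf p_{ik}\cdot
\big(\text{coefficient of }t^\mu z^k\text{ in }\log\phi_i(z)\big).$$
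We have to show that, for non-admissible $\mu$, these linear forms span the same
space as the $\mathsf p_{ik}$ with $k>N_i$.

Let $k>N_i$. If $k>\min(d_i,d_{i-1})$, take $t^\mu=t_{i,i-1}^k$. Setting the other
variables to zero, we have $\phi_i=1+t_{i,i-1}z$, and $\phi_l=1$ for
$l\not\equiv i$. Otherwise there is an $a$ with $i-n<a\leq i-2$ and
$r:=k-(i-a-1)>d_a$, and we take $t^\mu=t_{i,a+1}t_{a+1,a}^r$. Setting the other
variables to zero, we have
$$\phi_{a+1}=1+t_{a+1,a}z,\qquad \phi_i=1+t_{i,a+1}z^{i-a-1}/\phi_{a+1},$$
and the remaining $\phi_l$ equal $1$. In both cases $\mu$ is not admissible, and
its linear form is a nonzero multiple of $\mathsf p_{ik}$.

Conversely, suppose that $t^\mu$ occurs in $\log\phi_i$ and that
$\beta_a(\mu)>d_a$, where $i-n<a\leq i$. We must show that $|\mu|>N_i$. The
function $f(\nu)=|\nu|-\beta_a(\nu)$ is additive on the monomials $t^\nu$, and it
is nonnegative because $n\geq2$. This settles the case $a=i$.

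For $e\geq0$ let $\mathcal A_e$ be the ring of series all of whose monomials
satisfy $\beta_a=0$ or $f\geq e$. These rings decrease with $e$. We claim that
$\phi_l\in\mathcal A_{l-a-1}$ for $a<l<a+n$, and argue by induction on $l$.
Consider the term $t_{lj}z^{l-j}/(\phi_j\cdots\phi_{l-1})$ of~\eqref{lagrange}.
If $j\leq a$, the variable $t_{lj}$ already has $f\geq l-a-1$. If $j>a$, it has
$\beta_a=0$ and $f=l-j$, while the inverse of the denominator lies in
$\mathcal A_{j-a-1}$. This proves the claim. So for $a<i$ we have
$\log\phi_i\in\mathcal A_{i-a-1}$, and
$|\mu|=\beta_a(\mu)+f(\mu)>d_a+i-a-1\geq N_i$. \qed

\subsection{The kernel of $\psi$}
Let $I=\BZ$. Put $Q_i(u)=u^{d_i}+\sum_{k\geq1}(-1)^kc_{ik}u^{d_i-k}$ for
$1\leq i\leq n$, and $Q_{i+n}(u)=Q_i(u+\hbar')$. The series
$$\CY_i(u)=(u-w_i)\frac{Q_i(u-\hbar)\,Q_{i-1}(u)}{Q_i(u)\,Q_{i-1}(u-\hbar)}
\in\Lambda((u^{-1}))$$
restricts to $\CY_i^\lambda(u)$ at $\lambda$. For $n>2$, the algebra $\fA$ is
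generated by the coefficients $\bh_{i,r}$ of the Cartan currents $\bh_i(u)$.
Their eigenvalues are given in~\cite[Theorem~3.20]{ffnr}, with the weights
measured in units of $\hbar$. They show that $\bh_i(u)$ acts as multiplication by
the image of
\begin{equation}
\label{cartan}
\CY_{i+1}\big(\hbar u+\tfrac{i+1}2\hbar\big)\big/\CY_i\big(\hbar u+\tfrac{i-1}2\hbar\big).
\end{equation}

\begin{cor}
\label{kernel}
Let $R'=(R\otimes\BQ)[(\hbar\hbar'\theta)^{-1}]$. For all $n\geq1$, the
coefficients of the series~\eqref{cartan} generate the $R'$-algebra
$\Lambda\otimes_RR'$, and hence $H_T^\bullet(\CP_d,\BZ)\otimes_RR'$. For $n>2$, a
polynomial in the $\bh_{i,r}$ lies in the kernel of $\psi$ if and only if the
substitution~\eqref{cartan} turns it into a linear combination of non-admissible
$S_\mu$.
\end{cor}

\proof
If $f(u)=u^e(1+O(u^{-1}))$, then the coefficients of $f$ are polynomials over
$\BQ[a^{\pm1}]$ in those of $f(u+a)/f(u)$, as one sees by taking logarithms. A
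product of shifts of the series~\eqref{cartan} equals
$\CY_1(u+\theta)/\CY_1(u)$. So we recover $\CY_1$, and then all the $\CY_i$. Put
$f_i(u)=Q_i(u-\hbar)/Q_i(u)$. We now know all the ratios $f_i/f_{i-1}$, and their
product over a period is $f_n(u)/f_n(u-\hbar')$. So we recover $f_n$, all the
$f_i$, and finally the $Q_i$. The remaining assertions follow from
Theorem~\ref{main}. \qed

\subsection{Multiplication operators and the determinant line bundle}
By Theorem~\ref{main} for $I=\BZ$, there is an isomorphism of $R$-modules
$$H_T^\bullet(\CP_d,\BZ)\cong\operatorname{Hom}_R(M_d,R)$$
taking the admissible $S_\mu$ to the basis dual to the PBW basis. Under it,
restriction to $\lambda$ becomes evaluation on $\xi_\lambda$. Theorem~\ref{gt}
then shows that multiplication by $\CY_i(u)^{-1}$ is the transpose of $G_i(u)$.

In particular, put $\ell_{ik}=\pi L_i^k\iota$, and compare the coefficients of
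$u^{-3}$ in $\sum_{i=1}^n\log(uG_i(u))$ and in $-\sum_{i=1}^n\log(\CY_i(u)/u)$. We
find that multiplication by $c_1(\CV_n)$ is the transpose of
$$\frac1{6\hbar\hbar'}\sum_{i=1}^n\big(w_i^3-3\ell_{i3}+3\ell_{i1}\ell_{i2}-\ell_{i1}^3\big)
-\frac{\hbar+\hbar'}2\,d_n.$$
By~\cite[Lemma~5.6]{ffnr}, this class differs by a constant from the first Chern
class of the determinant line bundle. So this is a cubic formula for the latter
in terms of $\hgl_n$, of the kind sought in~\cite[1.3]{ffnr}. For $n>2$, the
existence of such a formula also follows from Guay's evaluation
map~\cite{ko,bmrt}.

\end{document}
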